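\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[scale=0.75]{geometry}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbf X}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\sing}{\mathrm{sing}}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\PC}{PC}
\DeclareMathOperator{\PAPC}{PAPC}
\DeclareMathOperator{\PSH}{PSH}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Vol}{Vol}

\title[The polyhedral Monge--Amp\`ere equation]{The polyhedral Monge--Amp\`ere equation without regularity or orthogonality}
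\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Botero, Mazzon and Pille-Schneider solve the Monge--Amp\`ere equation on a balanced polyhedral space for compactly supported measures, under two hypotheses called regularity and orthogonality. We prove an existence theorem that assumes neither and covers all measures of the right mass. Outside the locus where orthogonality fails, the equation is solved up to a constant factor, which is optimal and uniformly positive. On a tropical manifold this locus has codimension at least two. The solution obeys a sharp growth estimate. Under orthogonality alone, the Monge--Amp\`ere operator is a homeomorphism onto the space of all measures of the right mass.

We also determine the dimensions in which regularity is automatic. It always holds in dimension at most two, and it can fail in every higher dimension, even when the reference function is a norm.
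\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Calabi--Yau theorem produces a potential with prescribed Monge--Amp\`ere measure on a compact K\"ahler manifold. A non-archimedean version was proved in \cite{BFJ}. Botero, Mazzon and Pille-Schneider \cite{BMP} transported the problem to balanced polyhedral spaces. They solved it under two structural hypotheses, and asked how often these are satisfied.

This paper has two aims: to prove an existence theorem on every balanced polyhedral space, and to decide in which dimensions the first of the two hypotheses is automatic.

\subsection{Convex functions on polyhedral spaces}
Throughout, $\X\subseteq N_\R=\R^n$ is a connected balanced polyhedral space of dimension $d\ge1$. We write $\PC(\X)$ for the polyhedrally convex functions, with the topology of locally uniform convergence, and $\PAPC(\X)$ for the piecewise affine ones. We fix $\gamma\in\PAPC(\X)$ positive at infinity, and add a constant so that $\gamma\ge1$. Thus $\gamma$ is comparable to $1+|x|$. Put
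\begin{gather*}
\cP=\{\phi\in\PC(\X)\mid \phi\le\gamma+O(1)\},\qquad
\cE=\{\phi\in\cP\mid \phi-\gamma=o(\gamma)\text{ at infinity}\},\\
\PC(\X,\gamma)=\{\phi\in\cP\mid\phi=\gamma+O(1)\},\qquad
\PAPC(\X,\gamma)=\PAPC(\X)\cap\PC(\X,\gamma).
\end{gather*}
Let $V=\deg(\gamma)$. Let $\cM$ be the space of positive Borel measures of mass $V$ on $\X$, with the weak topology defined by bounded continuous functions.

In \cite{BMP}, the space $\PSH(\X,\gamma)$ consists of the decreasing limits of functions in $\PAPC(\X,\gamma)$. The \emph{regularity property} says that $\PAPC(\X,\gamma)$ is uniformly dense in $\PC(\X,\gamma)$. When it holds, $\PSH(\X,\gamma)=\cP$ \cite[\S6.1]{BMP}. In general $\cP$ is the closure of $\PSH(\X,\gamma)$ (Proposition~\ref{prop:dense}), and the polyhedral Monge--Amp\`ere operator $\MA$ extends continuously to all of $\PC(\X)$ (Theorem~\ref{thm:MA}).

For a bounded continuous function $u$, let $P(u)=\sup\{\psi\in\cP\mid\psi\le\gamma+u\}$. The \emph{defect locus} $Z\subseteq\X$ is the smallest closed set that carries all the measures
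\begin{equation}\label{eq:defect}
(\gamma+u-P(u))\,\MA(P(u)),\qquad u\text{ bounded and piecewise affine}.
\end{equation}
The \emph{orthogonality property} says that $Z=\emptyset$. In this form it makes sense without regularity.

\subsection{The polyhedral Monge--Amp\`ere equation}
The existence theorem \cite[Theorem~1.3]{BMP} assumes regularity, orthogonality, and that $\mu\in\cM$ has compact support. It states that a maximizer $\phi$ of a certain functional $F_\mu$ solves $\MA(\phi)=\mu$, and that $\phi-\gamma$ is bounded if $\gamma$ is also strictly convex.

Without orthogonality the equation may have no solution. For $\mu\in\cM$, set
\[
c(\mu)=\max\{c\ge0\mid \MA(\psi)\ge c\mu\text{ for some }\psi\in\cP\}\in[0,1].
\]
Our main result makes no further assumption on $\X$, $\gamma$ or $\mu$.

\begin{theorem}[Section~\ref{sec:existence}]\label{thm:A}
There are constants $c_0,C>0$, depending only on $(\X,\gamma)$, with the following property. For every $\mu\in\cM$ we have $c(\mu)\ge c_0$, and there is $\phi\in\cE$ such that
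\[
\MA(\phi)=c(\mu)\,\mu+\nu,\qquad \nu\ge0,\quad\supp\nu\subseteq Z,
\]
and
\begin{equation}\label{eq:growth}
0\le\gamma(x)-\phi(x)\le C\int_0^{\gamma(x)}\mu\{\gamma>r\}^{1/d}\,dr\qquad(x\in\X).
\end{equation}
\end{theorem}

The locus $Z$ lies in the set $\X_\sing$ of points near which $\X$ is not the product of $\R^{d-1}$ with a smooth curve (Definition~\ref{def:sing} and Proposition~\ref{prop:Z}). On a tropical manifold the equation $\MA(\phi)=c(\mu)\mu$ therefore holds outside codimension two. Neither the constant nor $\nu$ can be dropped (Example~\ref{ex:plane}). The estimate \eqref{eq:growth} is sharp for every rate of decay of $\mu$ (Example~\ref{ex:sharp}).

For exact solutions, it follows that three of the four hypotheses of \cite[Theorem~1.3]{BMP} can be removed, and that the fourth is necessary.

\begin{theorem}[Section~\ref{sec:exact}]\label{thm:B}
Let $\mu\in\cM$. The equation $\MA(\phi)=\mu$ has a solution in $\cP$ if and only if $c(\mu)=1$. The solution is then unique up to a constant, and it satisfies \eqref{eq:growth} when $\sup(\phi-\gamma)=0$. If moreover $\mu$ has compact support, it lies in $\PC(\X,\gamma)$ and is the only maximizer of $F_\mu$ up to a constant.

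Furthermore, the following are equivalent:
\begin{enumerate}
\item $(\X,\gamma)$ has the orthogonality property;
\item the equation is solvable for every finitely supported $\mu\in\cM$;
\item $\MA\colon\cE/\R\to\cM$ is a homeomorphism.
\end{enumerate}
\end{theorem}

\subsection{The regularity property}
Regularity was known for curves and for $\X=N_\R$ \cite[\S6]{BMP}, and under a strict positivity assumption \cite[Theorem~A]{APW}. For arbitrary $\gamma$ the threshold is as follows.

\begin{theorem}[Section~\ref{sec:reg}]\label{thm:C}
If $d\le2$, every pair $(\X,\gamma)$ has the regularity property. For every $d\ge3$ there is a pair $(\X,\gamma)$ of dimension $d$ without it, in which $\gamma$ is, up to an additive constant, the restriction of a polyhedral norm.
\end{theorem}

For $d\ge4$ the failure persists if the approximating functions may have irrational coefficients. In all these examples $\PSH(\X,\gamma)$ is not closed. The compactness statement \cite[Theorem~1.1]{BMP} is thus valid in general only for the closure $\cP$, which is why we work in that class.

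\subsection{Relation to earlier work}
Besides \cite{BMP}, the closest work is that of Amini, Piquerez and Wu \cite{APW}. They consider compact tropical varieties, not necessarily embedded, with a K\"ahler form or a ``strongly semipositive'' one, and measures compactly supported in the open part. In that setting they prove uniqueness, boundedness of maximizers, the equivalence of solvability with orthogonality, and orthogonality in codimension one. They deduce existence on varieties locally modeled on the product of $\R^{d-1}$ with a matroidal curve, and they show that existence fails generically when $d\ge2$. The compactly supported part of Theorem~\ref{thm:B} and Proposition~\ref{prop:Z} are versions of their results, proved here for our class of $\gamma$. The new results are Theorems~\ref{thm:A} and~\ref{thm:C}, and the passage to all measures in Theorem~\ref{thm:B}.

Sections~\ref{sec:convex} and~\ref{sec:MA} overlap with \cite{BBS,BMP,APW}. We give proofs so that no regularity assumption enters. They use Richberg's gluing \cite{Ri} and the method of Bedford and Taylor \cite{BT}. The uniqueness proof adapts arguments of B{\l}ocki \cite{Bl} and Dinew \cite{Di}. An unknown constant in the equation is familiar from Hermitian geometry \cite{TW}. There it has an extremal description \cite{GS} and can be reached through equations with a factor $e^{\lambda\phi}$ \cite{Ng}. We combine this device with a discrete Perron method in the tradition of \cite{OP}. For the equation on $\R^d$, see \cite{BB}. The mechanism of Example~\ref{ex:rot} resembles the twisted cylinder that obstructs polyhedral approximation of convex bodies in \cite{CH}.

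\subsection{Future research directions}
The spaces in Theorem~\ref{thm:C} are singular. We do not know whether regularity can fail on a tropical manifold. We also make no uniqueness claim in Theorem~\ref{thm:A} when $c(\mu)<1$. It would be interesting to compute $c(\mu)$ for the Lebesgue measure on the skeleton of a tropical Calabi--Yau variety.

\section{Preliminaries on polyhedral spaces}

We write $|\cdot|$ for the $\ell^1$-norm and $K_R=\X\cap[-R,R]^n$. Polyhedra are rational. A piecewise affine (PA) function is continuous, and affine with rational coefficients on each face of some polyhedral structure. Faces of dimension $d$ are called facets. The real direction space of a face $\tau$ is $N_\tau$, and $n_{\sigma/\tau}$ is a normal vector of $\sigma$ relative to a face $\tau$ of codimension one.

\subsection{Intersection product}
The product of a PA function $f$ with a $k$-cycle $c$ is the $(k-1)$-cycle
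\[
(f\cdot c)(\tau)=\sum_{\sigma\succ\tau}c(\sigma)\,df_\sigma(n_{\sigma/\tau})-df_\tau\Big(\sum_{\sigma\succ\tau}c(\sigma)n_{\sigma/\tau}\Big).
\]
It is bilinear and local, it vanishes where $f$ agrees on the support of $c$ with an affine function, and $f\cdot(g\cdot c)=g\cdot(f\cdot c)$. See \cite{AR} or \cite[\S2.4]{BMP}. We regard $0$-cycles as measures.

Let $c$ be a $1$-cycle. If $f$ has compact support, or if $f$ and $g$ are both bounded, summation by parts gives
\begin{equation}\label{eq:parts}
\int f\,(g\cdot c)=\int g\,(f\cdot c)=-\sum_{e\text{ bounded}}c(e)\operatorname{length}(e)\,f'_e\,g'_e .
\end{equation}
Lengths and slopes are measured in the lattice.

\subsection{Adapted structures}
Let $a_1,\dots,a_r$ be rational affine functions whose linear parts span the dual of $N_\R$. Suppose that $\X$ is a union of cells of the arrangement $\{a_i=0\}$. We call the resulting polyhedral structure $\Pi$ \emph{adapted}, and put $h_\Pi=\sum|a_i|$. Its faces contain no lines, so its $1$-skeleton is connected. By adding hyperplanes we can refine any given structure, cover a given compact set by bounded faces, and turn given rational points into vertices.

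\begin{lemma}\label{lem:span}
The cycle $h_\Pi^{d-k}\cdot[\X]$ is positive on every $k$-face of $\Pi$. For each face $\tau$, the convex hull of the tangent cone of $\X$ along $\relint\tau$ is a linear space $W_\tau$. A family of linear forms on $W_\tau$ is bounded as soon as its restrictions to $N_\tau$ are bounded and its values on the $n_{\sigma/\tau}$ are bounded above.
\end{lemma}

\begin{proof}
Near $\relint\tau$, the function $h_\Pi$ differs by an affine function from $\sum_{a_i|_\tau=0}|a_i|$. This sum vanishes on $\tau$ and is positive on the rest of each face containing $\tau$. The first claim follows by descending induction on $k$. The balancing condition for the cycle of dimension $\dim\tau+1$ is then a relation modulo $N_\tau$, with positive coefficients, among all the $n_{\sigma/\tau}$. This gives the other claims.
\end{proof}

\begin{defi}\label{def:sing}
A point $x\in\X$ is \emph{smooth} if $\X$ coincides near $x$ with $x+\bigcup_{i=0}^k(L+\R_{\ge0}n_i)$ for some $k\ge1$. Here $L$ is a rational linear space of dimension $d-1$, the rational vectors $n_1,\dots,n_k$ are independent modulo $L$, and $n_0+\dots+n_k=0$. The other points form the closed set $\X_\sing$.
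\end{defi}

Interior points of facets are smooth, with $k=1$. The polyhedrally smooth curves of \cite{BMP} have $\X_\sing=\emptyset$. If $\X$ is a tropical manifold, that is, locally a Bergman fan, then $\dim\X_\sing\le d-2$.

\section{Spaces of convex functions}\label{sec:convex}

\subsection{Polyhedral convexity}
A continuous function $\phi$ on $\X$ is polyhedrally convex (PC) if $\phi(x)\le\sum\alpha_i\phi(x_i)$ for every convex combination $x=\sum\alpha_ix_i$ in which each $x_i$ lies in a face containing $x$. In \cite{BMP} the $x_i$ are rational, which makes no difference by continuity.

A \emph{support} of $\phi$ at $x$ is an affine function $\ell$ on $N_\R$ with $\ell(x)=\phi(x)$ and $\ell\le\phi$ near $x$ in $\X$. The following description is also in \cite{APW}.

\begin{lemma}
A continuous function $\phi$ is PC if and only if it has a support at every point. In that case $\phi$ is convex on each convex subset of $\X$, and a support at $x$ lies below $\phi$ on each convex subset containing $x$.
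\end{lemma}

\begin{proof}
A continuous function on a segment with a local support at each point is convex. This proves the second sentence, and with it the ``if'' part. Conversely, let $\phi$ be PC and let $B$ be the intersection of $\X$ with a small closed ball around $x$. The convex envelope of $\phi|_B$ is finite on $\conv B$ and equals $\phi(x)$ at $x$. By Lemma~\ref{lem:span}, $x\in\relint\conv B$, so the envelope has a subgradient at $x$.
\end{proof}

In particular, if $\phi$ is PC and a continuous $\psi\ge\phi$ has supports on $\{\psi>\phi\}$, then $\psi$ is PC. We use this freely to glue functions. If $f$ is PA on an adapted structure $\Pi$, the local form of $h_\Pi$ shows that $f+mh_\Pi$ has supports for large $m$. Hence every PA function is a difference of PAPC functions.

\subsection{Compactness}

\begin{lemma}\label{lem:lip}
In a locally uniformly bounded family of PC functions, the supports at points of a compact set have uniformly bounded slopes on the spans of the tangent cones. Such a family is relatively compact in $\PC(\X)$.
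\end{lemma}

\begin{proof}
Let $\tau$ be a bounded face of an adapted structure, and let $\ell$ be a support of $\phi$ at $x\in\relint\tau$. We bound $d\ell$ on $W_\tau$ by induction on $\dim\tau$. Given a unit vector $\xi\in N_\tau$, the ray $x-\R_{\ge0}\xi$ meets $\partial\tau$. If $\ell'$ is a support at the meeting point, convexity and induction give $d\ell(\xi)\ge d\ell'(\xi)\ge-C$. So $d\ell$ is bounded on $N_\tau$. For each $\sigma\succ\tau$ of one more dimension, we have $\ell\le\phi$ at a fixed point of $\relint\sigma$. This bounds $d\ell(n_{\sigma/\tau})$ above, and Lemma~\ref{lem:span} applies.

The family is therefore equicontinuous. Its limits are PC, because a support at $x$ is valid on all faces containing $x$, so that supports pass to the limit.
\end{proof}

Put $\cP_0=\{\phi\in\cP\mid\sup(\phi-\gamma)=0\}$.

\begin{prop}\label{prop:compact}
The function $\phi\mapsto\sup(\phi-\gamma)$ is continuous on $\cP$, and $\cP$ is closed in $\PC(\X)$. The set $\cP_0$ is compact, and there is $C_0>0$ such that $\phi-\gamma\ge-C_0\gamma$ for all $\phi\in\cP_0$.
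\end{prop}

\begin{proof}
Take an adapted structure on whose faces $\gamma$ is affine. On each face $u=\phi-\gamma$ is convex and bounded above, so $\sup u$ is attained at a vertex. This proves the first sentence.

Suppose $u\le0$ and $u(v)\ge-A$ at a vertex $v$. A support $\ell$ of $\phi$ at $v$ satisfies $\ell\le\gamma$ on the edges through $v$. By Lemma~\ref{lem:span} its slope is at most $C(1+A)$. Hence $u\ge-C'(1+A)\gamma$ on all faces containing $v$. Starting from a vertex where $u=0$ and moving along edges, we obtain $C_0$. Compactness follows from Lemma~\ref{lem:lip}.
\end{proof}

Since $\cP$ is stable under finite maxima, it follows that $\cP$ contains the supremum of any nonempty subfamily on which $\sup(\phi-\gamma)$ is bounded above. In particular $P(u)\in\PC(\X,\gamma)$ for bounded $u$.

\subsection{Approximation on compact sets}

\begin{prop}\label{prop:dense}
\begin{enumerate}
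\item $\PAPC(\X)$ is dense in $\PC(\X)$.
\item Let $\phi\in\PC(\X,\gamma)$, let $K$ be compact and $\eps>0$. There is $\chi\in\PAPC(\X,\gamma)$ with $\chi\le\phi+\eps$ on $\X$ and $\chi\ge\phi-\eps$ on $K$.
\item $\cP$ is the closure of $\PAPC(\X,\gamma)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We approximate $\phi$ on $K_R$, with $R$ an integer. After adding a small multiple of $\sum x_i^2$, we may assume that each $x$ has a support lying strictly below $\phi$ on $B_x\setminus\{x\}$, for a small closed ball $B_x\subseteq\X$. Raise this support slightly and perturb it. We get a rational affine $\ell_x$ with
\[
\ell_x(x)>\phi(x),\qquad \ell_x<\phi\text{ on }\partial B_x,\qquad \ell_x<\phi+\eps\text{ on }B_x .
\]
Finitely many of the open sets $B_x\cap\{\ell_x>\phi\}$ cover $K_{R+1}$. Let $\psi$ be the maximum of $\phi$ and the corresponding $\ell_x|_{B_x}$. Then $\psi$ is PC and $\phi\le\psi\le\phi+\eps$. On $K_{R+1}$ it is a continuous selection from finitely many rational affine functions, so it is PA there.

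For a large integer $A$, the function $g=A(\|x\|_\infty-R-\frac12)$ is below $\psi$ on $K_R$ and above it where $\|x\|_\infty=R+1$. Take $\max(\psi,g)$ on $K_{R+1}$ and $g$ elsewhere.

(2) We may assume $\phi\ge0$. Choose a rational $A$ with $\gamma-A\le\phi$, and $\eta\in(0,1)$ with $\eta\phi\le\eps/2$ on $K$. For a large integer $R$ we have $K\subseteq K_R$, and $(1-\eta)\phi+\eps<\gamma-A$ where $\|x\|_\infty=R$. Let $\chi_0\in\PAPC(\X)$ be within $\eps/2$ of $(1-\eta)\phi$ on $K_R$. Take $\chi=\max(\chi_0,\gamma-A)$ on $K_R$ and $\chi=\gamma-A$ elsewhere.

(3) Apply (2) to $\max(\phi,\gamma-s)$ and let $s\to\infty$.
\end{proof}

\section{The polyhedral Monge--Amp\`ere operator}\label{sec:MA}

For PAPC functions, $\MA(\phi_1,\dots,\phi_d)=\phi_1\cdots\phi_d\cdot[\X]$ is a positive measure with finite support \cite[\S\S3.1, 4.2]{BMP}. Exponents indicate repeated arguments, $\MA(\phi)=\MA(\phi^d)$, and $\Theta$ denotes a $(d-1)$-tuple of functions.

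\subsection{Polyhedral Monge--Amp\`ere for $\PC(\X)$}

\begin{theorem}\label{thm:MA}
The operator $\MA$ extends uniquely to a vaguely continuous map from $\PC(\X)^d$ to positive Radon measures. The extension is symmetric, multilinear and local, and it is unchanged by adding affine functions to the arguments. On the interior of a facet $\sigma$, $\MA(\phi)$ is $d!\,[\X](\sigma)$ times the real Monge--Amp\`ere measure of $\phi|_\sigma$. If $\MA$ is extended linearly to differences of PC functions, then
\begin{equation}\label{eq:ibp}
\int f\,\MA(\phi,\Theta)=\int\phi\,\MA(f,\Theta)
\end{equation}
for every PA function $f$ with compact support.
\end{theorem}

\begin{proof}
For PAPC arguments, \eqref{eq:ibp} is \eqref{eq:parts}. Write $f=f_1-f_2$ with $f_i\in\PAPC(\X)$. For PAPC functions $\phi,\phi'$ we obtain
\[
\Big|\int f\,\MA(\phi-\phi',\Theta)\Big|\le\sup_{\supp f}|\phi-\phi'|\cdot\MA(f_1+f_2,\Theta)(\supp f).
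\]
Apply this $d$ times with $\phi'=0$ and cutoff functions $f$. Each step replaces one argument by a fixed function. Hence masses are locally bounded on locally bounded families. The same inequality then shows that, on such families, $\int f\MA(\phi_1,\dots,\phi_d)$ is Lipschitz in each $\phi_i|_{\supp f}$.

Compactly supported PA functions are dense in $C_c(\X)$. Proposition~\ref{prop:dense} therefore gives the extension, its continuity and its locality. The other properties hold for PAPC functions \cite[\S4.2]{BMP}. They pass to the limit, since the real Monge--Amp\`ere operator is also continuous.
\end{proof}

By continuity and locality, this operator agrees with that of \cite{BMP} on $\PSH(\X,\gamma)$.

\subsection{Properties of $\MA$}

\begin{lemma}\label{lem:atoms}
Let $\phi_j,\phi,\psi\in\PC(\X)$.
\begin{enumerate}
\item If $\phi_j\to\phi$ and $x_j\to x$, then $\limsup\MA(\phi_j)\{x_j\}\le\MA(\phi)\{x\}$.
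\item If $\psi\le\phi$ near $x$ and $\psi(x)=\phi(x)$, then $\MA(\psi)\{x\}\le\MA(\phi)\{x\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from vague convergence. For (2), let $0\le f\le1$ be PA, compactly supported, and equal to $1$ near $x$. Put $\phi_\eps=\phi+\eps|\cdot-x|$. For small $\delta>0$, let $\chi=\max(\phi_\eps,\psi+\delta)$ near $x$ and $\chi=\phi_\eps$ elsewhere. Then $\chi-\phi_\eps$ is supported within distance $\delta/\eps$ of $x$, where $f$ is constant. By \eqref{eq:ibp} and locality,
\[
\MA(\psi)\{x\}=\MA(\chi)\{x\}\le\int f\MA(\chi)=\int f\MA(\phi_\eps).
\]
Let $\eps\to0$, and then shrink the support of $f$.
\end{proof}

\begin{lemma}\label{lem:mass}
The mass of $\MA(\phi_1,\dots,\phi_d)$ is at most $V$ if all $\phi_i\in\cP$, and equal to $V$ if all $\phi_i\in\cE$. In particular $\MA$ is weakly continuous on $\cE^d$.
\end{lemma}

\begin{proof}
On $\PAPC(\X,\gamma)$ the mass is $V$, by \eqref{eq:parts} with $f=1$. Density gives the bound on $\cP$. For an integer $R$, put $f_R=(\max(\gamma,2R)-\max(\gamma,R))/R$. This cutoff equals $1$ on $\{\gamma\le R\}$. For $\Theta\in\cP^{d-1}$, the measure $\MA(f_R,\Theta)$ is carried by $\{\gamma\le2R\}$ and has total variation at most $2V/R$. So \eqref{eq:ibp} gives
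\[
\Big|\int f_R\big(\MA(\phi_1,\dots,\phi_d)-\MA(\gamma)\big)\Big|\le\frac{2V}R\sum_i\sup_{\gamma\le2R}|\phi_i-\gamma|,
\]
which tends to $0$ when all $\phi_i\in\cE$.
\end{proof}

Together with Proposition~\ref{prop:compact}, this shows that the maximum defining $c(\mu)$ is attained and is at most $1$.

\section{Energy and uniqueness}

\subsection{The Dirichlet form}
Let $\mathcal D$ be the linear span of the bounded functions of the form $\phi-\phi'$ with $\phi,\phi'\in\cE$. It contains every compactly supported PA function $g$. Indeed, write $g=g_1-g_2$ with $g_i\in\PAPC(\X)$, and take $\delta>0$ with $\delta g_i\le\gamma/2$. For large $A$, the functions $\max(\delta g_i+A,\gamma)\in\cE$ differ by $\delta g$.

For $\Theta\in\cE^{d-1}$ and $f,g\in\mathcal D$, put $\langle f,g\rangle_\Theta=-\int f\MA(g,\Theta)$.

\begin{lemma}\label{lem:form}
The form $\langle\cdot,\cdot\rangle_\Theta$ is symmetric and positive semidefinite.
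\end{lemma}

\begin{proof}
If all the functions involved lie in $\PAPC(\X,\gamma)$, this is \eqref{eq:parts}. In general, approximate them using Proposition~\ref{prop:dense}. If $|\phi-\phi'|\le A$ with $A$ rational, replace the approximants $\phi_j,\phi'_j$ by $\max(\phi_j,\phi_j'-A)$ and $\max(\phi'_j,\phi_j-A)$, which differ by at most $A$. The integrands are then uniformly bounded and converge locally uniformly. The measures converge weakly by Lemma~\ref{lem:mass}, so the integrals converge.
\end{proof}

\begin{lemma}\label{lem:rigid}
Let $\phi,\psi\in\cE$ with $f=\phi-\psi$ bounded. If $\int f\,(\MA(\phi)-\MA(\psi))=0$, then $f$ is constant.
\end{lemma}

\begin{proof}
The hypothesis says that $\sum_k\langle f,f\rangle_{\phi^k,\psi^{d-1-k}}=0$, so every term vanishes. Let $\chi\in\cE$ with $\chi-\phi$ bounded. For every $(d-2)$-tuple $\Xi$ in $\cE$, multilinearity gives
\[
\langle f,f\rangle_{\chi,\Xi}=\langle f,f\rangle_{\phi,\Xi}+\langle f,\chi-\phi\rangle_{\phi,\Xi}-\langle f,\chi-\phi\rangle_{\psi,\Xi}.
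\]
By Cauchy--Schwarz and induction on the number of entries equal to $\chi$, we get $\langle f,f\rangle_\Theta=0$ for every tuple $\Theta$ formed from $\phi,\psi,\chi$. Hence $\langle f,g\rangle_{\chi^{d-1}}=0$ for all $g\in\mathcal D$.

Let $\Pi$ be adapted, let $c=h_\Pi^{d-1}\cdot[\X]$, and let $g$ be PA with compact support. Take $\chi=\max(\phi,\delta h_\Pi+A)$, where $\delta h_\Pi\le\gamma/2$ and $A$ is so large that $\chi=\delta h_\Pi+A$ near $\supp g$. Since $\phi\in\cE$, the difference $\chi-\phi$ is bounded. Thus $\int f\,(g\cdot c)=0$.

Choosing $g$ to be a tent function on an edge shows that $f$ is affine on each edge. Being bounded, it is constant on the unbounded edges. A tent function at a vertex shows that the outgoing slopes of $f$, weighted by $c>0$, sum to zero. By the maximum principle $f$ is constant on the $1$-skeleton. Any two rational points are vertices of some $\Pi$, so $f$ is constant.
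\end{proof}

\begin{theorem}\label{thm:unique}
If $\phi\in\cP$, $\psi\in\cE$ and $\MA(\phi)=\MA(\psi)$, then $\phi-\psi$ is constant.
\end{theorem}

\begin{proof}
Call the common measure $\mu$, and suppose that $f=\phi-\psi$ is not constant. Choose $\inf f<t_1<t_2<\sup f$ with $\mu\{f=t_i\}=0$. The functions $\psi_i=\max(\phi,\psi+t_i)$ lie in $\cE$. Locality gives $\MA(\psi_i)\ge\mu$, and equality follows by comparing masses. Their difference is bounded, hence constant by Lemma~\ref{lem:rigid}. But $\psi_2-\psi_1$ takes both values $0$ and $t_2-t_1$.
\end{proof}

\subsection{Energy}
As in \cite[\S5]{BMP}, for $\phi\in\PC(\X,\gamma)$ let
\[
E(\phi)=\frac1{d+1}\sum_{k=0}^d\int(\phi-\gamma)\MA(\phi^k,\gamma^{d-k}).
\]
Along a segment $\phi_t=\phi+tf$ in $\PC(\X,\gamma)$, the symmetry in Lemma~\ref{lem:form} gives
\[
\frac d{dt}E(\phi_t)=\int f\MA(\phi_t),\qquad \frac{d^2}{dt^2}E(\phi_t)=-d\,\langle f,f\rangle_{\phi_t^{d-1}}\le0 .
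\]
So $E$ is nondecreasing and concave, and $E(\phi+t)=E(\phi)+tV$. By Lemma~\ref{lem:rigid}, it is affine along a segment only if $f$ is constant. On $\cP$ we set $E(\phi)=\lim_{s\to\infty}E(\phi^{\langle s\rangle})$, where $\phi^{\langle s\rangle}=\max(\phi,\gamma-s)$. For compactly supported $\mu\in\cM$, put $F_\mu(\phi)=E(\phi)-\int(\phi-\gamma)\,d\mu$.

\begin{prop}\label{prop:max}
The functional $F_\mu$ has a maximizer on $\cP$. It is unique up to a constant and lies in $\PC(\X,\gamma)$. Every $\phi\in\PC(\X,\gamma)$ with $\MA(\phi)=\mu$ is a maximizer.
\end{prop}

\begin{proof}
Let $\phi\in\cP_0$ and $s\ge s_0=C_0\max_{\supp\mu}\gamma$. Then $\phi^{\langle s\rangle}=\phi$ on $\supp\mu$, so $F_\mu(\phi)\le F_\mu(\phi^{\langle s\rangle})$. It thus suffices to maximize over the compact set $\{\gamma-s_0\le\phi\le\gamma\}$. There $F_\mu$ is continuous by Lemma~\ref{lem:mass}, so a maximizer exists. Concavity gives the last assertion.

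Two maximizers in $\PC(\X,\gamma)$ differ by a constant, since $E$ is affine between them. If $\phi\in\cP_0$ is any maximizer, then so are all $\phi^{\langle s\rangle}\in\cP_0$ with $s\ge s_0$. They must coincide, so $\phi=\phi^{\langle s_0\rangle}$.
\end{proof}

\section{The polyhedral Monge--Amp\`ere equation}

\subsection{The defect locus}
The next result corresponds to \cite[Theorem~10.2]{APW}.

\begin{prop}\label{prop:Z}
We have $Z\subseteq\X_\sing$.
\end{prop}

\begin{proof}
Let $\phi=P(u)$, and let $x$ be a smooth point with $\phi(x)<\gamma(x)+u(x)$. We show that $\MA(\phi)=0$ near $x$. In the notation of Definition~\ref{def:sing}, choose a compact neighborhood $U=\bigcup U_i$ of $x$, where $U_i=D+[0,\delta]n_i$, $\delta$ is rational, and $D$ is a rational $(d-1)$-polytope parallel to $L$. Take it so small that $\max_U\phi<\min_U(\gamma+u)$. Let $\partial U$ be its boundary in $\X$. Choose $f\in\PAPC(\X)$ with $|f-\phi|\le\eps$ on $U$.

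\emph{Step 1: a PA replacement.} Let $g$ be the convex envelope of $f|_{\partial U}$, a PA convex function on $\conv\partial U\supseteq U$. A support of $f$ at a point of $D$ lies below $f$ on all of $U$. Hence $g\ge f$ on $D$, with equality on $D\cap\partial U$.

On the relative boundary of $U_i$, consider the function equal to $g$ on $D$ and to $f$ elsewhere. Let $H_i$ be its convex envelope on $U_i$. Since $f$ and $g$ are convex on $U_i$, we have $H_i\ge\max(f,g)$, so $H_i$ takes the given boundary values. Define $H=H_i$ on $U_i$ and $H=f$ outside $U$. At points of $\relint D$, a support of $g$ is a support of $H$. Hence $H\in\PAPC(\X)$.

The function equal to $\max(\phi,H-\eps)$ on $U$ and to $\phi$ elsewhere is PC. It lies below $\gamma+u$, because $H-\eps\le\max_U\phi$ on $U$. It therefore equals $\phi$, and so $|H-\phi|\le\eps$ on $U$. By continuity and locality, it remains to show that $\MA(H)\{y\}=0$ for every rational $y$ in the interior of $U$.

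\emph{Step 2: there are no atoms.} By construction there is a rational convex combination $y=\sum\alpha_jy_j$, with $\alpha_j>0$ and $y_j\ne y$, such that $H(y)=\sum\alpha_jH(y_j)$ and each segment $[y,y_j]$ lies in some $U_i$. Let $\ell$ be a support of $H$ at $y$. Let $h\ge0$ be the homogeneous function on the tangent cone that describes $H-\ell$ near $y$. It vanishes at the vectors $v_j=\alpha_j(y_j-y)$, whose sum is zero.

Suppose that $y\notin D$, or that all $v_j\in L$. By convexity $h$ vanishes on a line, contained in $L$ if $y\in D$, and is invariant under translation along this line. So there is no atom at $y$.

Otherwise, assign each $v_j$ to a half-space $L+\R_{\ge0}n_i$ containing it, and let $w_i$ be the sum of those assigned to $i$. Then $h(w_i)=0$ and $\sum w_i=0$. It follows that $w_i\equiv tn_i$ modulo $L$, with one $t>0$ for all $i$. Choose a rational projection $\pi\colon N_\R\to L$ that kills every $w_i$. Subadditivity on each half-space gives $h\le C|\pi|$. By Lemma~\ref{lem:atoms}(2), it suffices to prove that $\MA(|\pi(\cdot-y)|)=0$.

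Take a complete fan in $L$ on whose cones $|\cdot|$ is linear. If $\pi(\cdot-y)$ maps the support of a cycle into the $j$-skeleton, it maps the product of that cycle with $|\pi(\cdot-y)|$ into the $(j-1)$-skeleton. Since $\dim L=d-1$, the $d$-fold product vanishes.
\end{proof}

\subsection{Existence}\label{sec:existence}
For a nonempty finite set $S\subseteq\X$ and $a\in\R^S$, let
\[
\phi_a=\sup\{\psi\in\cP\mid\psi-\gamma\le a\text{ on }S\}.
\]
This function lies in $\PC(\X,\gamma)$, by Proposition~\ref{prop:compact} and because $\phi_a\ge\gamma+\min a$. It is nondecreasing and concave in $a$, and $\phi_{a+t}=\phi_a+t$.

\begin{lemma}\label{lem:finite}
The measure $\MA(\phi_a)$ is carried by $Z\cup\{x\in S\mid\phi_a(x)=\gamma(x)+a_x\}$.
\end{lemma}

\begin{proof}
By continuity, the measure \eqref{eq:defect} is carried by $Z$ whenever $u$ is a uniform limit of bounded PA functions. This applies to $u(y)=\min\big(A,\min_{x\in S}(a_x+j|y-x|)\big)$. Take $A$ large, and then $j$ large. Then $u=a$ on $S$, and Lemma~\ref{lem:lip} gives $\phi_a-\gamma<u$ outside $S$. Hence $\phi_a=P(u)$, and the claim follows.
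\end{proof}

\begin{lemma}\label{lem:sub}
There is $\kappa>0$ such that, for every finitely supported positive measure $\mu'$ of mass $\kappa$, some $\rho\in\cP$ satisfies $|\rho|\le\gamma$ and $\MA(\rho)\ge\mu'$.
\end{lemma}

\begin{proof}
Fix a linear map $\pi\colon N_\R\to\R^d$ that is injective on each facet, scaled so that $|\pi|\le\gamma$ on $\X$. Put $\kappa=2^dd!\min_\sigma[\X](\sigma)\,|\det\pi|_{N_\sigma}|$, with determinants taken in lattice bases.

By Brenier's theorem \cite{Br}, there is a convex function $g$ on $(-1,1)^d$ whose gradient pushes Lebesgue measure forward to $2^d\kappa^{-1}\pi_*\mu'$. Let $h$ be its Legendre transform, normalized by $h(0)=0$. Then $|h(y)|\le|y|$ and $\Vol\partial h(\pi x)\ge2^d\kappa^{-1}\mu'\{x\}$. Put $\rho=h\circ\pi$.

Given $x$, choose points $x_j\to x$ in the interior of one facet $\sigma$. The functions $h\circ\pi(\cdot+x-x_j)$ converge to $\rho$. Their Monge--Amp\`ere mass at $x_j$ is
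\[
d!\,[\X](\sigma)\,|\det\pi|_{N_\sigma}|\,\Vol\partial h(\pi x)\ge\mu'\{x\}.
\]
Lemma~\ref{lem:atoms}(1) concludes the proof.
\end{proof}

\begin{prop}\label{prop:discrete}
Theorem~\ref{thm:A} holds for finitely supported $\mu$, with $c_0=\kappa/V$ and $\phi\in\cP_0$.
\end{prop}

\begin{proof}
Write $\mu=\sum_{x\in S}\mu_x\delta_x$ with $\mu_x>0$. Lemma~\ref{lem:sub} gives $c(\mu)\ge\kappa/V$. Fix $\psi_0\in\cP_0$ with $\MA(\psi_0)\ge c(\mu)\mu$. For $\lambda>0$ let
\[
\mathcal A_\lambda=\{\psi\in\cP\mid\MA(\psi)\ge e^{\lambda(\psi-\gamma)}\mu\}.
\]
This set is closed and contains $\psi_0+\lambda^{-1}\log c(\mu)$. Comparing masses shows that its elements satisfy $\min_S(\psi-\gamma)\le0$. Hence they satisfy $\sup(\psi-\gamma)\le C_S:=C_0\max_S\gamma$.

\emph{Step 1: Perron's method.} By compactness, some $\phi\in\mathcal A_\lambda$ maximizes $\sum_{x\in S}\phi(x)$. Put $a=(\phi-\gamma)|_S$. Then $\phi_a\ge\phi$ with equality on $S$. By Lemma~\ref{lem:atoms}(2) we may assume $\phi=\phi_a$. We claim that
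\begin{equation}\label{eq:AY}
\MA(\phi)=e^{\lambda(\phi-\gamma)}\mu\quad\text{on }\X\setminus Z.
\end{equation}
By Lemma~\ref{lem:finite}, this can fail only through a strict inequality at some $x\in S\setminus Z$. In that case let $b$ be obtained from $a$ by increasing $a_x$ by $\delta>0$, so that $\phi\le\phi_b\le\phi+\delta$. On a fixed neighborhood of $x$, all the measures $\MA(\phi_b)$ are concentrated at $x$. So their mass at $x$ is continuous in $\delta$, and it exceeds $e^{\lambda b_x}\mu_x$ for small $\delta$. As this mass is positive, Lemma~\ref{lem:finite} forces $\phi_b(x)=\phi(x)+\delta$. At the other points of $S$ we have $\phi_b=\phi$, so the masses there do not decrease, by Lemma~\ref{lem:atoms}(2). Thus $\phi_b\in\mathcal A_\lambda$, contradicting maximality.

\emph{Step 2: the estimate.} Put $t_\lambda=\sup(\phi-\gamma)\le C_S$ and $v=\gamma+t_\lambda-\phi\ge0$. Take $\lambda$ so small that $e^{\lambda C_S}\le2$. We claim that, with $C_1=\max(2,C_0)(2/\kappa)^{1/d}$,
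\begin{equation}\label{eq:level}
v\le s+C_1\,\mu\{v>s\}^{1/d}\,\gamma\qquad\text{for all }s\ge0 .
\end{equation}
Let $m=\mu\{v>s\}$ and $\eps=(2m/\kappa)^{1/d}$. If $\eps>1$, the claim follows from $v\le C_0\gamma$. If $m=0$, then $\gamma+t_\lambda-s\le\phi$ on $S$, hence on $\X$ because $\phi=\phi_a$.

Suppose $0<\eps\le1$. Apply Lemma~\ref{lem:sub} to $(\kappa/m)\mu|_{\{v>s\}}$ and put
\[
\psi=(1-\eps)\gamma+\eps\rho+t_\lambda-s .
\]
Then $\psi-\gamma\le t_\lambda-s$, so $e^{\lambda(\psi-\gamma)}\le2$ and $\{\psi>\phi\}\subseteq\{v>s\}$. On the latter set $\MA(\psi)\ge\eps^d\MA(\rho)\ge2\mu$. Lemma~\ref{lem:atoms}(2) now shows that $\max(\phi,\psi)\in\mathcal A_\lambda$. By maximality $\psi\le\phi$ on $S$, and hence on $\X$. This gives $v\le s+2\eps\gamma$ and proves \eqref{eq:level}.

Let $M(R)=\sup_{\gamma\le R}v$, with $M(R)=0$ if the set is empty. Then $\{v>M(R)\}\subseteq\{\gamma>R\}$. Taking $s=M(R)$ in \eqref{eq:level}, we get
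\[
M(2R)-M(R)\le2C_1R\,\mu\{\gamma>R\}^{1/d}\le4C_1\int_{R/2}^R\mu\{\gamma>r\}^{1/d}\,dr .
\]
Sum over $R=2^{-j}\gamma(x)$, $j\ge1$, and use $M(R)=0$ for $R<1$. This proves \eqref{eq:growth} for $\phi-t_\lambda$, with $C=4C_1$.

\emph{Step 3: letting $\lambda\to0$.} Comparing $\phi$ with $\psi_0+\lambda^{-1}\log c(\mu)$ gives $t_\lambda\ge\lambda^{-1}\log c(\mu)-C_S$. Along a sequence $\lambda\to0$, the functions $\phi-t_\lambda$ converge to some $\phi_*\in\cP_0$, and $e^{\lambda t_\lambda}\to c\ge c(\mu)$. Since $0\le v\le C_S$ on $S$, we have $e^{\lambda(\phi-\gamma)}\mu\to c\mu$. Thus $\MA(\phi_*)\ge c\mu$, which forces $c=c(\mu)$. By \eqref{eq:AY}, equality holds on the open set $\X\setminus Z$. The estimate \eqref{eq:growth} passes to the limit, and it implies $\phi_*\in\cE$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $\mu_j\in\cM$ be finitely supported measures converging to $\mu$, and let $\phi_j\in\cP_0$ be given by Proposition~\ref{prop:discrete}. Along a subsequence, $\phi_j\to\phi\in\cP_0$ and $c(\mu_j)\to c\ge c_0$. Then $\MA(\phi)\ge c\mu$, with equality outside $Z$. In particular $c(\mu)\ge c\ge c_0$. We have $\mu_j\{\gamma>r\}\to\mu\{\gamma>r\}$ for almost all $r$, so \eqref{eq:growth} passes to the limit. Its right side is $o(\gamma)$, so $\phi\in\cE$.

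It remains to choose the $\mu_j$ so that $\liminf c(\mu_j)\ge c(\mu)$. Take $\psi\in\cP$ with $c(\mu)\mu=g\MA(\psi)$ for a Borel function $0\le g\le1$. Approximate $g$ in $L^1(\MA(\psi))$ by functions $0\le g_j\le1$ in $C_c(\X)$. By Proposition~\ref{prop:dense} and a diagonal argument, there are $\psi_j\in\PAPC(\X,\gamma)$ such that $g_j\MA(\psi_j)\to c(\mu)\mu$ weakly. These measures have finite support. Write them as $c_j\mu_j$ with $\mu_j\in\cM$. Then $\mu_j\to\mu$ and $c(\mu_j)\ge c_j\to c(\mu)$.
\end{proof}

\subsection{Exact solutions}\label{sec:exact}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
A solution gives $c(\mu)=1$. Conversely, by Lemma~\ref{lem:mass} the measure $\nu$ in Theorem~\ref{thm:A} has mass $(1-c(\mu))V$. So if $c(\mu)=1$, that theorem provides a solution in $\cE\cap\cP_0$ satisfying \eqref{eq:growth}. It is unique up to a constant by Theorem~\ref{thm:unique}. If $\mu$ has compact support, \eqref{eq:growth} shows that $\phi-\gamma$ is bounded, and Proposition~\ref{prop:max} applies.

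$(1)\Rightarrow(3)$. If $Z=\emptyset$ then $\nu=0$, so $c(\mu)=1$ for all $\mu$. The map is thus bijective, and it is continuous by Lemma~\ref{lem:mass}. If $\mu_j\to\mu$, every limit point in $\cP_0$ of the normalized solutions solves the equation for $\mu$. By compactness and uniqueness the inverse is continuous.

$(3)\Rightarrow(2)$ is clear.

$(2)\Rightarrow(1)$. Fix a finite set $S$. The function $G(a)=E(\phi_a)$ on $\R^S$ is concave and nondecreasing, and $G(a+t)=G(a)+tV$. So a supergradient of $G$ at $a$ is a measure $\mu\in\cM$ carried by $S$. For $\psi\in\cP$ and $b=(\psi-\gamma)|_S$, we have
\[
F_\mu(\psi)\le G(b)-\sum\mu_xb_x\le G(a)-\sum\mu_xa_x\le F_\mu(\phi_a).
\]
Hence $\phi_a$ maximizes $F_\mu$. Taking $\psi=\phi_a$ shows also that $\phi_a=\gamma+a$ on $\supp\mu$. By (2) and the first part of the theorem, $\MA(\phi_a)=\mu$.

Now let $u$ be bounded and PA. Let $S_j$ be increasing finite sets with dense union, and $\psi_j=\phi_{u|_{S_j}}$. We have just shown that $(\gamma+u-\psi_j)\MA(\psi_j)=0$. By compactness, the $\psi_j\ge P(u)$ decrease locally uniformly to a function in $\cP$. This limit lies below $\gamma+u$, so it is $P(u)$. Hence the measure \eqref{eq:defect} vanishes.
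\end{proof}

\subsection{Examples}
The first example is an instance of the non-existence phenomenon found in \cite{APW}.

\begin{example}\label{ex:plane}
Let $\X\subseteq\R^4/\R(1,1,1,1)$ be the tropical plane, the union of the cones spanned by pairs $e_i,e_j$. Let $\gamma(se_i+te_j)=1+(s+t)/4$, so that $V=1$. Put $p=e_1+e_2$, so that $-p=e_3+e_4$, and let $\mu=\frac12(\delta_p+\delta_{-p})$.

For $\phi\in\cP$, let $-a_\pm$ be the derivative of $\phi-\gamma$ at $0$ in the direction $\pm p$. Convexity along $\R p$ gives $a_++a_-\le1$. Every subgradient of $\phi-\gamma$ at $\pm p$ has the form $(-\alpha,-\beta)$ with $\alpha,\beta\ge0$ and $\alpha+\beta\le a_\pm$. Hence $\MA(\phi)\{\pm p\}\le a_\pm^2$. It follows that $c(\mu)\le\frac12$ and $Z=\{0\}$.
\end{example}

\begin{example}\label{ex:sharp}
Let $\X=\R^d$, $\gamma=1+|x|$ and $\xi=(1,\dots,1)/d$. Let $\mu\in\cM$ be any measure on the ray $\R_{\ge0}\xi$, let $\phi$ be the solution, and put $h(t)=\phi(t\xi)$. Almost every $p\in[-1,1]^d$ is a subgradient of $\phi$ at exactly one point, and this point is on the ray. Up to a null set, it lies beyond $t\xi$ exactly when $p\cdot\xi>h'_+(t)$. So $\mu\{\gamma>1+t\}=\big(d(1-h'_+(t))\big)^d$ for large $t$. Along the ray we therefore have
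\[
\gamma(x)-\phi(x)=\frac1d\int_0^{\gamma(x)}\mu\{\gamma>r\}^{1/d}\,dr+O(1).
\]
\end{example}

\section{The regularity property}\label{sec:reg}

\subsection{Dimension at most two}

\begin{prop}\label{prop:surfaces}
If $d\le2$, then $\PAPC(\X,\gamma)$ is uniformly dense in $\PC(\X,\gamma)$.
\end{prop}

\begin{proof}
Let $\phi\in\PC(\X,\gamma)$, put $u=\phi-\gamma$, and let $\eps>0$ be rational. It suffices to find an integer $R$ and a PA function $\psi$ on $\X\setminus K_R$ that has supports everywhere and satisfies $|\psi-\phi|\le2\eps$. Indeed, let $\chi$ be given by Proposition~\ref{prop:dense}(2) for $K=K_{R+1}$. Then $\chi\ge\psi-3\eps$ on $K_{R+1}\setminus K_R$. So the function equal to $\chi$ on $K_R$ and to $\max(\chi,\psi-3\eps)$ elsewhere is PAPC, and it is within $5\eps$ of $\phi$.

Fix an adapted structure on whose faces $\gamma$ is affine. Along an unbounded edge $e$, the bounded convex function $u$ decreases to a limit $c_e$. If $d=1$, we take $\psi-\gamma$ on $e$ to be a rational constant close to $c_e$. Assume now $d=2$.

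\emph{Step 1: supports at infinity.} Let $e=v+\R_{\ge0}r$, and let $\ell_t$ be a support of $\phi$ at $v+tr$, for $t\ge1$. On $e$, the function $\ell_t-\gamma$ is a tangent line of $u$. A bounded convex function has slope $o(1/t)$, so these lines converge to the constant $c_e$. Moreover $\ell_t\le\phi$ at a fixed interior point of each facet containing $e$. By Lemma~\ref{lem:span}, the slopes of the $\ell_t$ on $W_e$ are bounded. A limit point gives an affine function $\ell_e$ on $N_\R$ with
\[
\ell_e=\gamma+c_e\text{ on }e,\qquad \ell_e\le\phi\text{ on every facet containing }e .
\]

With Lemma~\ref{lem:lip}, we also see that supports have bounded slopes along the whole $1$-skeleton. Let $p$ be a subgradient of $u$ at an interior point $x$ of a facet $\sigma$, and let $\xi\in N_\sigma$ be a unit vector. If the ray $x-\R_{\ge0}\xi$ meets $\partial\sigma$, then $p\cdot\xi\ge-C$. If it does not, then $p\cdot\xi\ge0$ because $u$ is bounded. So these subgradients lie in a polytope $\Delta$ contained in the polar of the recession cone of $\sigma$.

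\emph{Step 2: finitely many minorants.} The Legendre transform $u^*(p)=\sup_\sigma(p\cdot x-u(x))$ is convex, lower semicontinuous and finite on $\Delta$. Such a function on a polytope is continuous \cite[Theorem~10.2]{Ro}. Triangulate $\Delta$ so that $u^*$ oscillates by at most $\eps$ on each simplex. At the vertices $p_j$ we obtain affine minorants $h_{\sigma,j}(x)=p_j\cdot x-u^*(p_j)$ of $u$. Since $p\cdot x$ is maximized over each simplex at a vertex, $\max_jh_{\sigma,j}\ge u-\eps$ on $\sigma$.

For an unbounded facet $\sigma$, let $\mathcal H_\sigma$ consist of the $h_{\sigma,j}$ and of the functions $(\ell_e-\gamma)|_\sigma$ for the unbounded edges $e\subseteq\sigma$. All these are minorants of $u$. So for every $h\in\mathcal H_\sigma$ and every unbounded edge $e\subseteq\sigma$, one of the following holds:
\begin{itemize}
\item[(a)] $h$ has negative slope along $e$;
\item[(b)] $h$ is constant on $e$, and $h\le\ell_e-\gamma$ there.
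\end{itemize}

\emph{Step 3: rational coefficients.} Record which alternative holds for each pair $(h,e)$, and record that $\ell_e-\gamma$ is constant on $e$. This is a finite system of rational linear equations and inequalities in the coefficients of the $\ell_e$ and the $h_{\sigma,j}$. Replace these functions by a nearby rational solution. Fix a rational $A>\sup|u|$, and put $w_\sigma=\max(-A,\max\mathcal H_\sigma)$.

The facet $\sigma$ is the sum of a polytope and the directions of its unbounded edges. Along each such direction, a given $h$ either stays constant under the perturbation or keeps a slope bounded away from $0$. So $\max(-A,h)$ changes by a uniformly small amount. For a small enough perturbation, $|w_\sigma-u|\le2\eps$ on $\sigma$, and $\ell_e-\gamma>-A$ on $e$.

By (a) and (b), far out on each unbounded edge $e\subseteq\sigma$ we have $w_\sigma=\ell_e-\gamma$. For large $R$, the functions $\gamma+w_\sigma$ therefore glue to a PA function $\psi$ on $\X\setminus K_R$. It has supports inside facets by convexity, and $\ell_e$ is a support along $e$.
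\end{proof}

\subsection{Realizing systems of convex functions}
A \emph{box} is a product of closed rational intervals of positive length, possibly unbounded. A \emph{pattern} of rank $k\ge1$ consists of:
\begin{itemize}
\item a finite disjoint union $Q$ of boxes of dimension $k+1$;
\item a compact box $T\subseteq\R^k$;
\item finitely many pairs $(\alpha,\beta)$ of injective rational affine maps from $T$ to boxes of $Q$.
\end{itemize}
We require that $Q$ becomes connected when each $\alpha(t)$ is identified with $\beta(t)$. A function $w$ on $Q$ is \emph{admissible} if it is bounded, convex on each box, and satisfies $w\circ\alpha=w\circ\beta$ for each pair.

\begin{prop}\label{prop:realize}
Let $u$ be an admissible function that is Lipschitz on each box, and let $p,q\in Q$. Suppose that $u(p)<u(q)$, while $w(p)\ge w(q)$ for every admissible PA function $w$. Then for every $d\ge k+2$ there are a connected balanced polyhedral space $\X$ of dimension $d$, a rational polyhedral norm $\gamma$, and a function $\phi\in\PC(\X,\gamma)\setminus\PSH(\X,\gamma)$.

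The same holds if real coefficients are allowed for PA functions, both in the hypothesis and in the definition of $\PSH(\X,\gamma)$.
\end{prop}

\begin{proof}
A bounded convex function is constant on a line. We use this to impose the identifications, by joining $\alpha(t)$ to $\beta(t)$ with a chain of lines.

\emph{Step 1: chains of lines.} Place the boxes of $Q$ in distinct parallel rational hyperplanes of $\R^{k+2}$, with coordinate $x$. Put $m=k+2$. On $T$ let $\lambda_1=\lambda_m=1$ and $\lambda_{i+1}=t_i+A$ for $1\le i\le k$, with an integer $A$ making these functions positive. For each pair write $\beta-\alpha=\sum_i\lambda_ib_i$ with rational vectors $b_i$. Adjoin new basis vectors $e_1,\dots,e_m$, with coordinates $y_1,\dots,y_m$, separately for each pair. Define the strips
\begin{align*}
\Sigma_i&=\Big\{\alpha(t)+\sum_{j<i}\lambda_j(t)(b_j+e_j)+s(b_i+e_i)\ \Big|\ t\in T,\ s\in\R\Big\},\\
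\Sigma'_i&=\Big\{\beta(t)+\sum_{j>i}\lambda_j(t)e_j+se_i\ \Big|\ t\in T,\ s\in\R\Big\}.
\end{align*}
For fixed $t$, the lines in $\Sigma_1,\dots,\Sigma_m,\Sigma_1',\dots,\Sigma_m'$ meet consecutively and join $\alpha(t)$ to $\beta(t)$. Call the boxes and strips \emph{pieces}, and let $Y_0\subseteq\R^N$ be their union, which is connected.

We examine how the pieces meet. The strips of one pair meet $\{y=0\}$ only in $\alpha(T)\subseteq\Sigma_1$ and $\beta(T)\subseteq\Sigma'_m$. So strips of different pairs meet only inside $Q$. The parameter $t$ is the restriction of an affine map on $\bigcup\Sigma_i$, where $x-\sum y_jb_j=\alpha(t)$. The same is true on $\bigcup\Sigma'_i$, where $x=\beta(t)$. If $\Sigma_i$ meets $\Sigma'_j$, the coordinate $y_1$ forces $i=1$ or $j=1$, and $y_m$ forces $i=m$ or $j=m$. For $(i,j)=(1,m)$ the intersection lies in $Q$. On $\Sigma_m\cup\Sigma_1'$, the parameter $t$ is again given by one affine map, through $y_2,\dots,y_{m-1}$.

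Thus $u$ extends to $Y_0$ by the value $u(\alpha(t))$ on the strips. Moreover each $a\in Y_0$ has an affine function $\ell_a$ on $\R^N$, of uniformly bounded slope, with $\ell_a(a)=u(a)$ and $\ell_a\le u$ on every piece containing $a$. For $a\notin Q$, compose a support of $u\circ\alpha$ with the relevant affine map. For $a\in Q$, take a support $\ell$ of $u$ on the box, and put $\ell_a=\ell(x)-\sum y_1\,d\ell(b_1)$, summed over the pairs. This function is constant along the lines of every $\Sigma_1$ and $\Sigma'_m$.

\emph{Step 2: balancing.} For an interval $J$, let $\Gamma_J=\{(s,z)\in\R^2\mid|z|=\operatorname{dist}(s,J)\}$. This curve is balanced, with weight $2$ on $J\times\{0\}$ and weight $1$ on the other rays. Each piece $\sigma$ is the image of a box $\prod J_i$ under an injective rational affine map $\iota_\sigma$. Using $k+1$ new coordinates $z_i$ for each piece, put
\[
Y_\sigma=\{(\iota_\sigma(s),z)\mid(s_i,z_i)\in\Gamma_{J_i}\text{ for all }i\}.
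\]
This is an embedded copy of $\prod\Gamma_{J_i}$, so it carries a positive cycle. The sum of these cycles balances the connected space $Y=\bigcup Y_\sigma$, which has dimension $k+1$. Write its points as $(a,z)$, where $a\in\R^N$ and $z$ collects all the new coordinates. Then $Y_\sigma\cap\{z=0\}=\sigma$, and different $Y_\sigma$ meet only in $\{z=0\}$.

On $Y_\sigma$ define $\tilde u(a,z)=\sup_{a'\in\sigma}\ell_{a'}(a)$. This is the restriction of a Lipschitz convex function, and it equals $u$ on $\sigma$. So $\tilde u$ is continuous on $Y$ and has supports outside $Y_0$. At $a\in Y_0$ it has the support $\ell_a$. Thus $\tilde u\in\PC(Y)$. On $Y_\sigma$ we have $\operatorname{dist}(a,\sigma)\le C|z|$, so $|\tilde u|\le L(1+|z|)$ for some integer $L\ge1$. The function $\phi_Y=\max(\tilde u,L|z|-L)$ is then PC, equals $u$ on $Y_0$, and differs from $L|z|$ by at most $L$.

\emph{Step 3: moving the pattern to infinity.} Let $\X=Y\times\R^{d-k-1}$, with last coordinate $v$, and put
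\[
\gamma=\max(|a|,\,L|z|+|v|),\qquad\phi=\max(|a|,\,\phi_Y+|v|).
\]
Then $\gamma$ is a norm and $\phi\in\PC(\X,\gamma)$. Suppose that $\psi_j\in\PAPC(\X,\gamma)$ decrease to $\phi$. Fix a basis vector $\xi$ of $\R^{d-k-1}$, and for $a\in Y_0$ put
\[
w_j(a)=\inf_{s\ge0}\big(\psi_j(a,0,s\xi)-s\big).
\]
The expression in parentheses is convex and bounded in $s$, so the infimum is its limit as $s\to\infty$. Hence $|w_j|\le\sup|\psi_j-\gamma|$.

On $\sigma\times\{0\}\times\R\xi$, the convex function $\psi_j$ is a maximum of finitely many affine functions. Then $w_j|_\sigma$ is the maximum, at $s=0$, of those with slope $1$ in $s$. So $w_j$ is convex and PA on each piece. Being bounded, it is constant along the chains of lines. It is therefore admissible, and $w_j(p)\ge w_j(q)$. Exchanging the two infima shows that the $w_j$ decrease to $u$. This contradicts $u(p)<u(q)$.
\end{proof}

\subsection{Counterexamples to the regularity property}
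In the first pattern, rational constraints force a crease of irrational slope.

\begin{example}\label{ex:golden}
Let $\theta=(\sqrt5-1)/2$, so that $\theta^2=1-\theta$. Take $k=1$, $T=[0,1]$, and the four boxes
\[
Q_0=[-3,3]^2,\qquad Q_+=Q_-=[0,1]\times(-\infty,1],\qquad Q_1=[-1,1]\times[0,1].
\]
For $t\in T$, make the five identifications
\begin{align*}
\pm(1,t)\in Q_0&\ \sim\ (t,1)\in Q_\pm,\\
\pm(2+t,1+t)\in Q_0&\ \sim\ (t,0)\in Q_\pm,\\
(0,t)\in Q_0&\ \sim\ (t,0)\in Q_1 .
\end{align*}
Define $u$ by
\begin{align*}
u(x_1,x_2)&=\max(0,\,x_2-\theta x_1)&&\text{on }Q_0,\\
u(t,s)&=\max\big(0,\,\pm(1-\theta)(t-\theta),\,\pm(t-\theta)+s-1\big)&&\text{on }Q_\pm,\\
u(t,s)&=t&&\text{on }Q_1 .
\end{align*}
Since $(1+t)-\theta(2+t)=(1-\theta)(t-\theta)$, this Lipschitz function is admissible. For $p=(-1,0)$ and $q=(0,0)$ in $Q_1$, we have $u(p)<u(q)$.

Let $w$ be admissible and PA. On $Q_\pm$ it is bounded and convex in $s\le1$, hence nondecreasing in $s$. So on $Q_0$ we have $w(\pm(2+t,1+t))\le w(\pm(1,t))$. Take $t=\theta$, and note that $(2+\theta,1+\theta)=\lambda(1,\theta)$ with $\lambda=2+\theta>1$. The convex function $g(r)=w(r,r\theta)$ satisfies $g(\lambda)\le g(1)$ and $g(-\lambda)\le g(-1)$. It is therefore both nonincreasing and nondecreasing on $[-1,1]$, and so it is constant there.

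Write $w|_{Q_0}$ as a finite maximum of rational affine functions. Each one that attains the maximum at $0$ has zero slope along $(1,\theta)$. Since $\theta$ is irrational, it is constant. Thus $w$ is constant near $0\in Q_0$. By the last identification, $w(t,0)$ is constant on $Q_1$ for small $t\ge0$. Convexity then gives $w(p)\ge w(q)$.
\end{example}

In the second pattern, the obstruction does not depend on the rationality of the approximating functions.

\begin{example}\label{ex:rot}
Let $\mathsf R$ be the rotation of $\R^2$ given by multiplication by $(3+4i)/5$. It has infinite order, since this number is not an algebraic integer. Take $k=2$, $T=[-1,1]^2$ and $Q=[-2,2]^2\times\R$, and identify $(t,0)$ with $(\mathsf Rt,1)$. The function $u(t,s)=t_1^2+t_2^2$ is admissible. For $p=0$ and $q=(1,0,0)$ we have $u(p)<u(q)$.

An admissible $w$ does not depend on $s$, and it is constant on the unit circle because the orbits of $\mathsf R$ are dense there. Suppose that $w$ is a finite maximum of real affine functions. One of them equals $w(q)$ at three points of the circle, so it is constant on the plane $s=0$. Hence $w(p)\ge w(q)$.
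\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The case $d\le2$ is Proposition~\ref{prop:surfaces}. For $d\ge3$, apply Proposition~\ref{prop:realize} to Example~\ref{ex:golden}. A uniformly convergent sequence can be made decreasing by passing to a subsequence and adding rational constants. So the resulting $\phi$ is not a uniform limit of functions in $\PAPC(\X,\gamma)$, and regularity fails. By Proposition~\ref{prop:dense}, $\phi$ nevertheless lies in the closure of $\PSH(\X,\gamma)$. For $d\ge4$, Example~\ref{ex:rot} gives the same conclusions with real coefficients.
\end{proof}

\end{document}
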